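\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\Box$\medskip\par}

\begin{document}
\begin{center}
{\Large A Short Proof for Uniquely Restricted Matchings\\[.05in] in Interval Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A matching is uniquely restricted when it is the only perfect matching of the subgraph induced by its ends. Francis, Jacob and Jana proved that a largest such matching in an interval graph can be found in polynomial time, by solving the more general strong independent set problem in interval nest digraphs. We give a short, self-contained proof of both results, with better running times. It rests on one lemma: every nonempty strong independent set has a vertex that receives no arc from the others. This lemma yields both a one-line recurrence and the reduction from matchings to digraphs. We close by showing that a similar recurrence solves the matching problem in permutation graphs.
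\end{abstract}

\section{Introduction}
Let $G$ be a graph with $n$ vertices and $m$ edges. A \emph{matching} in $G$ is a set of pairwise disjoint edges, and it is \emph{uniquely restricted} if no other matching has the same set of ends. Golumbic, Hirst and Lewenstein~\cite{GHL} introduced these matchings, showed that maximizing their cardinality is NP-hard, and asked about the complexity of the problem in interval graphs and permutation graphs. Francis, Jacob and Jana~\cite{FJJ} settled the first case with an $O(n+m^4)$ algorithm. They reduce the problem to finding a largest ``strong independent set'' in an interval nest digraph, and solve that problem in $O(N^4)$ time for a digraph on $N$ vertices with a given representation. Their dynamic program branches on the leftmost vertex of a solution. It needs a table indexed by triples of vertices and three kinds of transition, which are verified by two case analyses. Their reduction also needs a theorem of~\cite{GHL} on alternating cycles of length four.

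In Section~\ref{sec:int}, we prove both results by branching instead on a vertex that receives no arc from the rest of the solution. Such a vertex always exists (Lemma~\ref{lem:source}), and it cuts the line into two parts that do not interact. The table then has two indices and one kind of transition. The same lemma proves the reduction, so the theorem on cycles of length four is not needed. The running times become $O(N^3)$ for digraphs and $O(n^2m)$ for interval graphs, and a small change lowers the latter to $O(n^3)$. The only result quoted in the proof is that an interval representation can be computed in linear time. We do not revisit the separate linear-time algorithms of~\cite{FJJ} for proper interval graphs and bipartite permutation graphs.

Several of the ideas have earlier sources. The digraph associated with an interval graph is that of~\cite{FJJ}. When the inner interval of every vertex is a single point, our recurrence is Lubiw's recurrence for independent sets of point-interval pairs~\cite{Lubiw} (see also~\cite{CFPS,MPT}), and Lemma~\ref{lem:source} is the fact behind it; a recent proof of that case appears in~\cite{RH}. What we add is that this splitting works for arbitrary nested intervals and also supplies the reduction. For matchings, Lemma~\ref{lem:source} is a counterpart of Kotzig's theorem that a unique perfect matching contains a bridge~\cite{Kotzig}. Finally, Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{CFPS} extended Lubiw's result to certain families of rectangles, using a faster but more elaborate dynamic program. In Section~\ref{sec:conc}, which is not needed for the main proof, we note that their algorithm also applies to the digraph problem, and we treat permutation graphs.

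\section{Preliminaries}
Graphs and digraphs are finite and simple. Intervals are nonempty, closed and bounded, and two intervals \emph{meet} if they have a common point. An \emph{interval representation} of a graph assigns an interval $I_u$ to each vertex $u$ so that distinct vertices are adjacent exactly when their intervals meet. A graph that has one is an \emph{interval graph}.

A cycle is \emph{alternating} with respect to a matching $M$ if its edges lie alternately in and outside $M$. We use two standard facts, the first of which appears in~\cite{GHL}.

\begin{observation}\label{obs:alt}
A matching $M$ is uniquely restricted if and only if it has no alternating cycle.
\end{observation}
\begin{proof}
If $C$ is an alternating cycle, then $M\triangle E(C)$ is another matching with the same ends. If $M'\neq M$ is a matching with the same ends, then $M\triangle M'$ is a nonempty disjoint union of alternating cycles.
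\end{proof}

\begin{observation}\label{obs:helly}
Three pairwise meeting intervals have a common point, namely the largest of their left endpoints.
\end{observation}

\section{Interval Graphs}\label{sec:int}
We first solve the digraph problem and then apply the solution to matchings.

\subsection{Strong Independent Sets in Interval Nest Digraphs}
An \emph{interval nest representation} of a digraph $D$ assigns to each vertex $u$ two intervals
$$T_u=[l_u,r_u]\ \subseteq\ S_u=[L_u,R_u]$$
so that, for $u\neq v$, the pair $(u,v)$ is an arc exactly when $S_u$ meets $T_v$. A digraph that has one is an \emph{interval nest digraph}~\cite{Prisner}. Two vertices $u,v$ \emph{conflict} if both $(u,v)$ and $(v,u)$ are arcs. A \emph{strong independent set} is a set of vertices no two of which conflict. We fix a representation of $D$, in which endpoints may coincide.

\begin{lemma}\label{lem:source}
Every nonempty strong independent set $X$ contains a vertex $w$ such that $S_u\cap T_w=\emptyset$ for all $u\in X\setminus\{w\}$.
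\end{lemma}
\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being trivial. Choose $v\in X$ with $r_v$ smallest, and let $w$ be the vertex that the induction hypothesis gives for $X\setminus\{v\}$. Suppose that neither $w$ nor $v$ has the required property in $X$. Then $S_v$ meets $T_w$, and $S_u$ meets $T_v$ for some $u\in X\setminus\{v\}$.

We have $l_u\leq l_w$. Indeed, if $u\neq w$, then $S_u$ misses $T_w$ although $L_u\leq r_v\leq r_w$, so $S_u$ lies to the left of $T_w$. Thus $l_u\leq l_w\leq R_v$. Since also $L_v\leq r_v\leq r_u$, the interval $S_v$ meets $T_u$. Hence $u$ and $v$ conflict, a contradiction.
\end{proof}

Only the order of the endpoints matters, so we replace them by their ranks $1,\ldots,k$, where $k$ is the number of distinct endpoints. For integers $0\leq a<b\leq k+1$, let
$$V(a,b)=\{u\in V(D)\colon a<L_u\mbox{ and }R_u<b\}.$$
The algorithm computes a set $F(a,b)$ for each such pair, in increasing order of $b-a$. If $V(a,b)=\emptyset$, it sets $F(a,b)=\emptyset$. Otherwise it sets
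\begin{equation}\label{eq:rec}
F(a,b)=F(a,l_w)\cup\{w\}\cup F(r_w,b),
\end{equation}
where $w\in V(a,b)$ is chosen to maximize $|F(a,l_w)|+|F(r_w,b)|$. Since $a<l_w\leq r_w<b$, the sets on the right have already been computed.

\begin{lemma}\label{lem:table}
$F(a,b)$ is a largest strong independent set contained in $V(a,b)$.
\end{lemma}
\begin{proof}
We use induction on $b-a$, and may assume that $V(a,b)\neq\emptyset$. Let $w$ be the vertex chosen in~(\ref{eq:rec}). For $u\in F(a,l_w)$ and $v\in F(r_w,b)$, the interval $S_u$ lies strictly to the left of $T_w$, and $S_v$ strictly to its right. So the three sets in~(\ref{eq:rec}) are disjoint subsets of $V(a,b)$, and none of $(u,w)$, $(v,w)$, $(u,v)$ is an arc. Hence $F(a,b)$ is a strong independent set.

Now let $X\subseteq V(a,b)$ be any nonempty strong independent set, and let $x\in X$ be given by Lemma~\ref{lem:source}. For every other $u\in X$, the interval $S_u$ misses $T_x$, so $u$ belongs to $V(a,l_x)$ or to $V(r_x,b)$. By the induction hypothesis and the choice of $w$,
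$$|X|\leq |F(a,l_x)|+1+|F(r_x,b)|\leq |F(a,b)|.$$
\end{proof}

\begin{theorem}\label{thm:digraph}
Given an interval nest representation of a digraph with $N$ vertices and $k$ distinct endpoints, a maximum cardinality strong independent set can be computed in $O(k^2N+N\log N)$ time, and hence in $O(N^3)$ time.
\end{theorem}
\begin{proof}
Rank the endpoints, fill the table and return $F(0,k+1)$. This is correct by Lemma~\ref{lem:table}, as $V(0,k+1)=V(D)$. Each of the $O(k^2)$ entries takes $O(N)$ time, and $k\leq 4N$.
\end{proof}

\subsection{Uniquely Restricted Matchings in Interval Graphs}
Let $\{I_u\}_{u\in V(G)}$ be an interval representation of a graph $G$. Following~\cite{FJJ}, let $D$ be the interval nest digraph with vertex set $E(G)$ that is represented by
$$S_{uv}=I_u\cup I_v,\qquad T_{uv}=I_u\cap I_v\qquad (uv\in E(G)).$$
The next statement is from~\cite{FJJ}. We derive it from Lemma~\ref{lem:source}.

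\begin{lemma}\label{lem:reduction}
A set $M\subseteq E(G)$ is a uniquely restricted matching in $G$ if and only if it is a strong independent set in $D$.
\end{lemma}
\begin{proof}
Suppose that two edges $xx'$ and $yy'$ of a matching $M$ conflict. Name their ends so that $I_x$ meets $T_{yy'}$ and $I_y$ meets $T_{xx'}$. Then $xy'$ and $x'y$ are edges of $G$, and they can replace $xx'$ and $yy'$. So $M$ is not uniquely restricted.

Conversely, let $M$ be a strong independent set. Two edges $e,e'$ with a common end $z$ conflict, because $T_e\cup T_{e'}\subseteq I_z\subseteq S_e\cap S_{e'}$. So $M$ is a matching. Suppose that it has an alternating cycle $C$. Lemma~\ref{lem:source}, applied to $M\cap E(C)$, gives an edge $uv$ of $C$ such that $I_u\cap I_v$ misses the union $J$ of the intervals of the other vertices of $C$. These vertices form a path that contains a neighbour of $u$ and a neighbour of $v$. Thus $J$ is an interval that meets both $I_u$ and $I_v$, contradicting Observation~\ref{obs:helly}. By Observation~\ref{obs:alt}, $M$ is uniquely restricted.
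\end{proof}

\begin{theorem}\label{thm:main}
A maximum cardinality uniquely restricted matching in an interval graph with $n$ vertices and $m\geq 1$ edges can be computed in $O(n^2m)$ time.
\end{theorem}
\begin{proof}
Compute an interval representation in $O(n+m)$ time~\cite{BL}. The resulting representation of $D$ has $m$ vertices and at most $2n$ distinct endpoints. Apply Theorem~\ref{thm:digraph} and Lemma~\ref{lem:reduction}.
\end{proof}

If isolated vertices are deleted first, then at most $2m$ vertices remain, so the running time is also $O(n+m^3)$.

\begin{remark}
The running time in Theorem~\ref{thm:main} can be reduced to $O(n^3)$.
\end{remark}
\begin{proof}
Write $I_u=[p_u,q_u]$ and fix $a$. For each vertex $u$, among the edges $uv$ with $a<p_v\leq p_u$, keep one with $q_v$ smallest, if there is any. This takes $O(n+m)$ time for each $a$. Any edge in $V(a,b)$ can be written as $uz$ with $p_z\leq p_u$. The edge $uv$ kept for $u$ has $q_v\leq q_z$, so $uv\in V(a,b)$ and $T_{uv}\subseteq T_{uz}$. By Lemma~\ref{lem:table}, $uv$ is then at least as good a choice in~(\ref{eq:rec}) as $uz$. So it suffices to try the kept edges, and each of the $O(n^2)$ entries takes $O(n)$ time.
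\end{proof}

\section{Concluding Remarks}\label{sec:conc}
The bound in Theorem~\ref{thm:digraph} can be improved at the price of a longer proof. The rectangles $[L_u,r_u]\times[-R_u,-l_u]$ all meet the line $y=-x$. Two of them intersect exactly when their vertices conflict, and then they share a point on or below that line. For any family of $N$ rectangles with these properties, the algorithm of~\cite{CFPS} finds a largest pairwise disjoint subfamily in $O(N^2)$ time.

The splitting used here is not confined to intervals, and it also answers the question of~\cite{GHL} on permutation graphs, which was left open in~\cite{FJJ}. We know of no earlier solution. In place of Lemma~\ref{lem:source} we use Kotzig's theorem~\cite{Kotzig}: if a nonempty graph has exactly one perfect matching, then some edge of that matching is a bridge.

\begin{theorem}
A maximum cardinality uniquely restricted matching in a permutation graph can be computed in polynomial time.
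\end{theorem}
\begin{proof}
For points of the grid $\{0,\ldots,n+1\}^2$, write $p\leq q$ or $p<q$ if that inequality holds in both coordinates. In the second case, we say that $p$ is \emph{below} $q$ and that $q$ is \emph{above} $p$. The vertices of a permutation graph can be identified with the points $(i,\pi(i))$ of a permutation $\pi$ of $\{1,\ldots,n\}$, so that two distinct vertices are nonadjacent exactly when one is below the other. Such a $\pi$ can be found in linear time~\cite{MS}.

For grid points $a,b$, let $B(a,b)$ be the set of vertices $w$ with $a\leq w\leq b$, and let $g(a,b)$ be the largest size of a uniquely restricted matching inside $B(a,b)$. If $B(a,b)$ spans no edge, then $g(a,b)=0$. Otherwise we claim that
\begin{equation}\label{eq:perm}
g(a,b)=\max\{g(a,c)+1+g(d,b)\},
\end{equation}
where the maximum is over all edges $uv$ inside $B(a,b)$ and all grid points $c<d$ such that $c$ is below one of $u,v$ and $d$ is above one of $u,v$.

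For any such choice, $B(a,c)$ and $B(d,b)$ are disjoint subsets of $B(a,b)$ with no edge between them. Neither set contains $u$ or $v$, and neither contains neighbours of both. Add $uv$ to optimal matchings of these two sets. An alternating cycle avoiding $uv$ would lie within one of the sets, and one through $uv$ would give neighbours of both $u$ and $v$ in one of the sets. Both are impossible, which proves ``$\geq$''.

Conversely, let $M$ attain $g(a,b)$, let $H$ be the subgraph induced by its ends, and let $uv\in M$ be a bridge of $H$. No component of $H-u-v$ contains neighbours of both $u$ and $v$. As $<$ is transitive, a connected set containing neither a vertex $z$ nor a neighbour of $z$ lies wholly below or wholly above $z$. Hence each component lies wholly below or wholly above one of $u,v$, and the components can be listed as $K_1,\ldots,K_t$ with each wholly below the next.

Let $j$ be the largest index such that $K_j$ lies below one of $u,v$, with $j=0$ if there is none. Then $K_1\cup\cdots\cup K_j$ lies below one of $u,v$, and $K_{j+1}\cup\cdots\cup K_t$ lies above one of them. Let $c$ be the coordinatewise maximum of $(0,0)$ and the first union, and $d$ the coordinatewise minimum of $(n+1,n+1)$ and the second. This choice is allowed in~(\ref{eq:perm}), and every edge of $M\setminus\{uv\}$ lies inside $B(a,c)$ or $B(d,b)$. This proves ``$\leq$''.

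There are $O(n^4)$ entries, each a maximum of $O(n^4m)$ terms, and they can be evaluated in increasing order of $|B(a,b)|$. Tracing the maximizing choices back from $a=(0,0)$, $b=(n+1,n+1)$ gives an optimal matching.
\end{proof}

\end{document}
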